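\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\df}{\mathfrak{e}}
\newcommand{\tw}{^{\mathrm{tw}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\ang}{ang}

\begin{document}
\title[The error term for elliptic curves with a 7-isogeny]{The error term in the count of elliptic curves\\ over the rationals with a 7-isogeny}
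\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the elliptic curves over the rationals of height at most $X$ that admit a $7$-isogeny, with an error of $O(X^{1/12-1/516+\epsilon})$. We also show that the exponent of the error in root mean square lies between $1/18$ and $1/16$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and setup}

Once a family of elliptic curves has been counted asymptotically, it is natural to ask how accurate the asymptotic is. Let $\mathscr E$ be the set of elliptic curves $E\colon y^2=x^3+Ax+B$ with $A,B\in\Z$ and $\gcd(A^3,B^2)$ free of twelfth powers. It contains one curve from each isomorphism class over $\Q$, and we order it by the \defi{height} $\hht(E)=\max(4|A|^3,27B^2)$.

Harron--Snowden \cite{HS} counted the curves with prescribed torsion. For cyclic isogenies, degree $3$ was treated by Pizzo--Pomerance--Voight \cite{PPV}, degree $4$ by Pomerance--Schaefer \cite{PS}, and degree $5$ by Arango-Pi\~neros--Han--Padurariu--Park \cite{AHPP}. Boggess--Sankar \cite{BS} found the order of growth for several degrees.

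Let $N(X)$ be the number of $E\in\mathscr E$ of height at most $X$ with a $7$-isogeny over $\Q$, and let $N\tw(X)$ be the number of their twist classes. Molnar--Voight \cite{MV} found constants $c_1>0$ and $c_2$ for which
\[
\Delta(X):=N(X)-c_1X^{1/6}\log X-c_2X^{1/6}\quad\text{and}\quad \Delta\tw(X):=N\tw(X)-3\zeta(2)c_1X^{1/6}
\]
are $O(X^{3/20+\epsilon})$ and $O(X^{2/15+\epsilon})$, respectively. The corrected edition of Molnar's thesis \cite{Molnar} lowers these exponents to $38/291$ and $1/12$. Molnar--Voight \cite[\S5.2]{MV} suspected that both errors are $O(X^{1/12+\epsilon})$.

The exponent $1/12$ is a barrier for three reasons. It is the limit of the M\"obius sieve. It is what Poisson summation alone gives in the underlying three-dimensional lattice point problem. Finally, the parametrizing Weierstrass equations may fail to be minimal by a factor as large as $X^{1/12}$, and each such factor brings its own lattices.

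\subsection{Results}

Our main result confirms the suspected bound, and shows that it is not the true order of the error.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ we have
\[
N(X)=c_1X^{1/6}\log X+c_2X^{1/6}+O(X^{7/86+\epsilon}).
\]
\end{theorem}

Here $7/86=1/12-1/516$. On average we save much more, and we can bound the error from below.

\begin{theorem}\label{thm:mean}
For every $\epsilon>0$, the following statements hold.
\begin{enumerate}
\item We have $\bigl(X^{-1}\int_1^X\Delta(x)^2\,dx\bigr)^{1/2}=O(X^{1/16+\epsilon})$.
\item The same quantity is not $O(X^{1/18-\epsilon})$. In particular, no exponent smaller than $1/18$ is admissible in Theorem \ref{thm:main}.
\end{enumerate}
\end{theorem}

For twist classes we also pass the exponent $1/12$.

\begin{theorem}\label{thm:twist}
For every $\epsilon>0$ we have $N\tw(X)=3\zeta(2)c_1X^{1/6}+O(X^{2/27+\epsilon})$.
\end{theorem}

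We expect $1/18$ to be the true exponent of $\Delta$. We have not proved this, even in mean square: see Remark \ref{rmk:gap}.

The proofs use the Riemann hypothesis for $\zeta(s)$, recently established by Alp\"oge with Claude \cite{Alpoge} in a formalized proof; see Liu \cite{Liu} for a written proof and Banks \cite{Banks} for an exposition. These sources are preprints. Theorem \ref{thm:main} needs only that $\zeta(s)\neq0$ for $\operatorname{Re}s>9/10$ (Remark \ref{rmk:quasi}), which also follows from the earlier work of OpenAI \cite{OpenAI}.

We begin by factoring the height zeta function over the Eisenstein integers, as is done over the Gaussian integers for degree $5$ in \cite{AHPP}. This turns the failure of minimality into a free lattice variable $\gamma$. The M\"obius variable is handled with the Riemann hypothesis, following Montgomery--Vaughan \cite{MonV} and Huxley--Nowak \cite{HN}. The main work is to find cancellation in $\gamma$ (Proposition \ref{prop:S}). This variable rotates the lattice against a region with corners and points of zero curvature, so our estimates must be uniform in the rotation. We adapt the duality argument of Huang \cite{Huang} and a spacing argument of Fouvry--Iwaniec \cite{FI}, and we treat the twisting parameter by the method of Robert--Sargos \cite{RS}.

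\subsection{Contents}

Section 2 reduces our counts to lattice point problems, and section 3 supplies the analytic tools. In section 4 we prove our mean value estimates and Theorem \ref{thm:twist}. Theorems \ref{thm:main} and \ref{thm:mean} are proved in section 5. Section 6 records one explicit computation.

\section{Elliptic curves and isogenies}

In this section, we express the heights of our curves in terms of rotated lattices.

\subsection{Height and defect}

Put $\sA=\sC\sA_0$ and $\sB=\sC\sB_0$, where
\begin{gather*}
\sC=a^2+ab+7b^2,\qquad \sA_0=-3(a^2-231ab+735b^2),\\
\sB_0=2(a^4+518a^3b-11025a^2b^2+6174ab^3-64827b^4).
\end{gather*}
Let $\OO$ be the ring of integers of $\Q(\sqrt{-3})$. We identify $(a,b)\in\mathbb R^2$ with $x=a+b(1+3\sqrt{-3})/2\in\mathbb C$. Then $\Z^2$ becomes $\OO_3=\Z+3\OO$, and $\sC(x)=|x|^2$. We write $[x]=x/|x|$ and $\ip xy=\operatorname{Re}(x\bar y)$. The function
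\[
\varrho(x)=\max\bigl(4|\sA(x)|^3,27\sB(x)^2\bigr)^{1/12}
\]
is even, homogeneous of degree $1$, and positive for $x\ne0$. For primitive $x\in\OO_3$, the \defi{defect} $\df(x)$ is the largest $e$ with $e^2\mid\sA(x)$ and $e^3\mid\sB(x)$. We set $\df(mx)=\df(x)$ for $m\geq1$.

We use three facts from \cite[\S\S2.1--2.3]{MV}.
\begin{itemize}
\item The twist classes with a $7$-isogeny correspond bijectively to the pairs $\pm x$ of primitive vectors, apart from two pairs (the cusps).
\item The class of $\pm x$ consists of two curves of height $(c\varrho(x)^2/\df(x))^6$ for each squarefree $c\geq1$.
\item For $x$ primitive and $p\neq3,7$ prime, $p^v\mid\df(x)$ if and only if $p^{3v}\mid\sC(x)$.
\end{itemize}
Put $V(s)=\sum_{0\neq x\in\OO_3}(\varrho(x)^2/\df(x))^{-s}$. The Dirichlet series with summatory functions $N\tw(y^6)$ and $N(y^6)$ are therefore
\begin{equation}\label{eq:Z}
Z\tw(s)=\frac{V(s)}{2\zeta(2s)}-h_1^{-s}-h_2^{-s}\quad\text{and}\quad Z(s)=\frac{2\zeta(s)}{\zeta(2s)}Z\tw(s),
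\end{equation}
where the constants $h_1,h_2>0$ come from the cusps.

\subsection{The common factor}

\begin{prop}\label{prop:factor}
There are a power $q$ of $21$ and a sequence of data $r_j\in\Z$, $\lambda_j\in q^{-1}\Z_{>0}$, $0\ne\delta_j\in\OO$, $\alpha_j,\gamma_j\in(\OO/q)^\times$ with the following properties.
\begin{enumerate}
\item For every even function $F$ on $\mathbb C$ of bounded support,
\[
\sum_{0\neq x\in\OO_3}F\bigl(x/\sqrt{\df(x)}\bigr)=\sum_jr_j\sum_{\substack{\alpha\equiv\alpha_j\ (q)\\ \gamma\equiv\gamma_j\ (q)}}F\bigl(\lambda_j^{1/2}|\gamma|^2[\delta_j\gamma^3]\alpha\bigr).
\]
\item We have $|\delta_j|\ll\lambda_j$, and $\sum_j|r_j|\lambda_j^{-\sigma}<\infty$ for $\sigma>1/3$.
\item Let $\sigma>3/8$ and $m(\delta)=\sum_{\delta_j=\delta}|r_j|\lambda_j^{-\sigma}$. Then $\sum_\delta m(\delta)^{16/15}|\delta|^{(2+\epsilon)/15}<\infty$ for small $\epsilon>0$.
\end{enumerate}
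\end{prop}

\begin{proof}
Let $\mathcal P$ be the monoid of elements of $\OO$ prime to $7$ and congruent to $1$ modulo $3$. Each nonzero $x\in\OO$ is uniquely $\varpi x'$ with $x'\in\mathcal P$ and $|\varpi|^2$ dividing a power of $21$. It is a primitive vector of $\OO_3$ exactly when $x'$ has no rational prime factor and
\begin{equation}\label{eq:local}
x\in\OO_3\setminus(3\OO_3\cup7\OO_3).
\end{equation}
In that case $\df(x)=e_0e_1$, where $e_0^3$ is the largest cube dividing $|x'|^2$ and $e_1$ divides a power of $21$.

The forms $\sA_0,\sB_0,\sC$ are pairwise coprime. So at a primitive vector at most one of them is divisible by a high power of $3$, and likewise for $7$. Hence, for a large fixed $q$, we have $e_1^3\mid q|\varpi|^2$, and $e_1$ is unchanged when $\sA_0(x),\sB_0(x)$ are replaced by their greatest common divisors with $q$. Thus $e_1$ and \eqref{eq:local} depend only on $\varpi$ and the class of $x'$ in $(\OO/q)^\times/(\Z/q)^\times$.

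Write $\{x'\}$ for the class of $x'$ in the group $\mathcal P/(\mathcal P\cap\Z)$. Define integers $r(n,\delta)$ by the formal identity
\begin{equation}\label{eq:formal}
\zeta(2s)\sum_{x'}\{x'\}\Bigl(\frac{|x'|^2}{e_0}\Bigr)^{-s}=\sum_{n,\delta}r(n,\delta)\{\delta\}n^{-s}\sum_{\alpha,\gamma\in\mathcal P}\{\alpha\gamma^3\}|\alpha|^{-2s}|\gamma|^{-4s},
\end{equation}
where $x',\delta\in\mathcal P$ have no rational prime factor. The sum over $n,\delta$ is an Euler product $\prod_pR_p$. With $z=p^{-s}$, we have $R_p=(1-z^2)^{-1}$ for $p=3,7$ and $R_p=1-z^4$ for inert $p$. For the remaining primes $p=\pi\bar\pi$, put $u=\{\pi\}$, so that $\bar u=u^{-1}$, and let
\[
f=(1-uz)(1-u^3z^2),\qquad g=1-u^3z^3.
\]
Then $\sum_{v\geq0}u^vz^{v-\lfloor v/3\rfloor}=g/f$, so
\[
(1-z^2)R_p=f\bar f\,(g/f+\bar g/\bar f-1)=g\bar g-(g-f)(\bar g-\bar f).
\]
Since $g-f=uz(1+u^2z-u^2z^2-u^3z^2)$, the series $R_p-1$ has bounded coefficients and involves only monomials $u^kz^l$ with $|k|\leq3\leq l$.

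Now split $\alpha,\gamma$ in \eqref{eq:formal} into classes modulo $q$, and sum over $\varpi$. This gives (a), with $j$ running over the tuples $(\varpi,n,\delta,\alpha_j,\gamma_j)$ allowed by \eqref{eq:local}, and with
\[
r_j=r(n,\delta)\neq0,\qquad \delta_j=\varpi\delta,\qquad \lambda_j=n|\varpi|^2/e_1\gg n|\varpi|^{4/3}.
\]
As $|\delta|^2\leq n$, part (b) follows from the shape of $R_p$. The sum in (c) is majorized by a convergent sum over $\varpi$ times an Euler product with factors $1+O(p^{-3\sigma}+p^{(1+\epsilon-16\sigma)/5})$.
\end{proof}

\subsection{The boundary of the height region}

Write $\varrho(re^{i\theta})=rg(\theta)$. The function $g$ is continuous. Between finitely many \defi{corners}, $\varrho$ is a constant multiple of $|\sA|^{1/4}$ or $|\sB|^{1/6}$, and each such branch continues analytically a little past the corners. On each branch put $k=g+g''$. Then
\begin{equation}\label{eq:hess}
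n(\theta):=\nabla\varrho=(g+ig')e^{i\theta},\qquad n'=ike^{i\theta},\qquad \det\operatorname{Hess}(\varrho^m)=m^2(m-1)r^{2m-4}g^{2m-1}k.
\end{equation}
A \defi{flex} is a zero of $k$, where at a corner we consider both branches. A vector has \defi{rational direction} if it is parallel to a nonzero element of $\OO$. Let $\ang(\nu)$ be the least angle between $\nu$ and the gradient $n$ at a flex (or $1$ if there is no flex).

\begin{lemma}\label{lem:flex}
The following statements hold.
\begin{enumerate}
\item Every flex is a simple zero of $k$.
\item At a flex, $n$ is algebraic and does not have rational direction, and the degree of $|n|^2$ is prime to $5$.
\item We have $\sum_{\nu\in\OO,\ 0<|\nu|^2\leq M}\ang(\nu)^{-1}\ll M^{1+\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check in section 6 that the Hessians of $\sA$ and $\sB$ are squarefree, that the roots of the first have degree $2$ or $4$, and that the roots of the second have degree $4$ or $8$. With \eqref{eq:hess}, this gives (a).

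Let $F\in\{\sA,\sB\}$ define the branch, and let $v$ be tangent to the level curve at a flex. There $\partial_vF=\partial_v^2F=0$, so the flex is a multiple root of the form $\partial_vF$. If $n$ had rational direction, we could take $v\in\OO$. The root would then have degree at most $(\deg F-1)/2$, which is false. Moreover $n=\varrho\nabla F/(F\deg F)$, so at every point
\begin{equation}\label{eq:n12}
|n|^{12}\in\Q(a:b).
\end{equation}
This proves (b).

By Roth's theorem \cite{Roth} and (b), the signed distances from the line $\mathbb Rn$ of the $\nu\in\OO$ with $|\nu|^2\leq M$ (including $0$) differ from one another by $\gg M^{-1/2-\epsilon}$. This gives (c).
\end{proof}

\section{Analytic ingredients}

In this section, we collect estimates for a single lattice, uniformly in its rotation.

\subsection{Conventions and known results}\label{sec:conv}

Fix a small $\eta>0$, and let $Y$ be large. All size parameters and their reciprocals are at most $Y^{O(1)}$, and the frequency $T$ is always at least $U:=Y^\eta$. The letter $P$ denotes an arbitrarily small fixed power of $Y$, and $f\lesssim g$ means $f\ll P^{O(1)}g$. A quantity is \defi{negligible} if it is $O(Y^{-N})$ for every $N$; we omit such quantities from inequalities. We put $e(x)=e^{2\pi ix}$ and
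\[
\|f\|_p=\Bigl(\frac1T\int_{|t|\asymp T}|f(t)|^p\,dt\Bigr)^{1/p}.
\]
The constants in $|t|\asymp T$ are arbitrary, and the range may widen from the left side of an inequality to the right. A \defi{weight} is a smooth function supported in a fixed compact set, each derivative of which is $O(1)$; weights in size variables vanish near $0$. A \defi{lattice} $\Lambda$ is a translate of $u\OO$ with $|u|\asymp1$, and $\Lambda^*=2\OO/(\bar u\sqrt{-3})$ is the dual of $u\OO$.

\begin{theorem}[Alp\"oge, with Claude \cite{Alpoge,Liu}]\label{thm:RH}
We have $\zeta(s)\ne0$ for $\operatorname{Re}s>1/2$.
\end{theorem}

Consequently $\zeta(\sigma+it)^{\pm1}\ll|t|^\epsilon$ for $\sigma\geq1/2+\epsilon$ and $|t|\geq1$ \cite[\S14.2]{Titchmarsh}. By Mellin inversion, for a weight $w$ and $|t|\asymp T$,
\begin{equation}\label{eq:mob}
\sum_da(d)w(d/D)d^{-it}\lesssim D^{1/2}\qquad(a=1,\ \mu,\ \mu*\mu).
\end{equation}
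Also, the count of squarefree integers up to $y$ has error $O(y^{9/28+\epsilon})$ \cite{MonV}.

\begin{theorem}[Robert--Sargos {\cite[Theorem 2]{RS}}]\label{thm:RS}
For fixed real $b\neq0,1$, the number of quadruples of integers $m_i\in(M,2M]$ with $|m_1^b+m_2^b-m_3^b-m_4^b|\leq M^b/T$ is $O(M^{2+\epsilon}+M^{4+\epsilon}/T)$.
\end{theorem}

For $\alpha_0\in(\OO/q)^\times$ and $m\in\Z$, put $\mathcal L(s,m;\alpha_0)=\sum_{\alpha\equiv\alpha_0\,(q)}[\alpha]^m|\alpha|^{-2s}$. This is a linear combination of Hecke $L$-functions of modulus $q$. Its only pole is at $s=1$, when $m=0$.

\begin{theorem}[Duke \cite{Duke}]\label{thm:Duke}
We have $\sum_{|m|\leq M}\int_{-M}^M|\mathcal L(\frac12+it,m;\alpha_0)|^4\,dt\ll M^{2+\epsilon}$.
\end{theorem}

We will often count ordered pairs at distance at most $\varepsilon$ in a finite family of reals $z_i$. This count is comparable to the sum of the squares of the numbers of $z_i$ in consecutive intervals of length $\varepsilon$. So it grows by a factor $O(M)$ if $\varepsilon$ is multiplied by $M\geq1$. If the family is split into $M$ parts, the count is $O(M)$ times the sum of the counts for the parts. By Fej\'er's kernel, the count also bounds $\varepsilon\int_{|t|\ll1/\varepsilon}|\sum a_ie(tz_i)|^2dt$ when $a_i\ll1$. Conversely, if all $a_i\geq0$, this integral bounds the count for those $i$ with $a_i\geq1$.

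\begin{lemma}\label{lem:transfer}
Let $z_i\asymp1$ and $\sum|a_i|\leq Y^{O(1)}$. Let $\chi$ be a weight, and let $f_1,f_2$ be fixed smooth functions on $(0,\infty)$ with nonvanishing derivatives. Then
\[
\Bigl\|\sum a_i\chi(z_i)e(tf_1(z_i))\Bigr\|_2\ll\Bigl\|\sum a_ie(tf_2(z_i))\Bigr\|_2.
\]
\end{lemma}

\begin{proof}
Let $b\in L^2$ be supported on $|t|\asymp T$, and regard $\chi(z)\int b(t)e(tf_1(z))\,dt$ as a function of $f_2(z)$. By Plancherel's theorem its $L^2$ norm is $\ll\|b\|_{L^2}$. By integration by parts, its Fourier transform is negligible at frequencies not of size $T$. Now apply Fourier inversion, Cauchy's inequality and duality.
\end{proof}

\subsection{Poisson summation on a sector}\label{sec:poisson}

A \defi{patch of type $(\phi,\tau)$}, where $\tau\ll\phi\ll1$, is a function on a sector of the form
\[
\varrho(ae_1+au\phi e_2)=a(1+\tau f(u))\qquad(a>0,\ u\in J).
\]
Here $|e_1|,|e_2|,|\det(e_1,e_2)|\asymp1$, the interval $J\ni0$ has length $\asymp1$, and
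\[
f(0)=f'(0)=0,\qquad |f''|\asymp1,\qquad f^{(i)}\ll_i1.
\]
We also require that $1+\tau f$ and $m:=1+\tau(f-uf')$ lie in $[1/2,2]$.

The \defi{dual patch} is defined by $\varrho^*(t\nabla\varrho)=t$ for $t>0$. In the dual basis, $\nabla\varrho=me_1^*+(\tau/\phi)f'e_2^*$. So $\varrho^*$ has the above form with $u^*=f'/m$ and $f^*(u^*)=(uf'-f)/m$. Since $du^*/du=f''(1+\tau f)/m^2$ and $df^*/du^*=u/(1+\tau f)$, it is a patch of type $(\tau/\phi,\tau)$, and $\varrho^{**}=\varrho$.

\begin{lemma}\label{lem:poisson}
Let $\varrho$ be a patch, and let $w$ be a weight in $(a,u)$ supported where $a\asymp1$ and away from the ends of $J$. For $t\geq0$ put $S(t)=\sum_{x\in\Lambda}w(x/L)e(t\varrho(x)/L)$.
\begin{enumerate}
\item If $t\tau\ll P$, then $S(t)\ll\phi L^2\,\#\{\xi\in\Lambda^*:|L\ip\xi{e_1}-t|\leq P^2,\ |\phi L\ip\xi{e_2}|\leq P^2\}$.
\item If $t\tau\gg P$, then $S(t)\ll\phi L^2(t\tau)^{-1/2}\,\#\{\xi\in\Lambda^*\cap\Sigma:|L\varrho^*(\xi)-t|\leq P\}$. Here $\Sigma$ is the sector dual to any fixed neighbourhood of the support of $w$.
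\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi_1=L\ip\xi{e_1}$ and $\xi_2=\phi L\ip\xi{e_2}$. By Poisson summation,
\[
S(t)\ll\phi L^2\sum_{\xi\in\Lambda^*}\Bigl|\iint w\,e(a\psi(u))\,a\,da\,du\Bigr|,\qquad \psi(u)=t+t\tau f(u)-\xi_1-\xi_2u.
\]
Part (a) follows by integration by parts.

In (b), each integral is $O((t\tau)^{-1/2})$ by the second derivative test. Integration by parts discards the $\xi$ for which $\psi'$ has no zero $u_0$ near the support of $w$. It also discards those with $|\psi(u_0)|>P^{1/2}$: using a smooth cutoff, integrate in $a$ where $t\tau(u-u_0)^2$ is small compared with $|\psi(u_0)|$, and in $u$ elsewhere. The remaining $\xi$ satisfy $L\xi=t\nabla\varrho(u_0)-\psi(u_0)e_1^*$, so they are counted in (b).
\end{proof}

We now cut the function $\varrho$ of section 2 into patches. Take a smooth partition of unity in $\theta$ that is dyadic in the distance to the corners and flexes, stopping at distance $P^2/T$. It consists of a \defi{thin part}, supported within $O(P^2/T)$ of these directions, and $O(\log T)$ functions supported on short arcs $I$. Let $\phi\gg P^2/T$ be the length of $I$. On the double of $I$ we have a single branch, and $|k|\asymp\kappa$ by Lemma \ref{lem:flex}(a). Here $\kappa=\phi$ for the arcs approaching a flex, and $\kappa=1$ for the others.

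Let $e_1$ be the point of $\{\varrho=1\}$ at the centre of $I$, and let $e_2$ be the unit tangent there. Since $\phi\ll\kappa$, we obtain a patch of type $(\phi,\kappa\phi^2)$. Continuing the branch past a corner if necessary, we see that $I$ also lies well inside a patch whose type is comparable to $(\kappa,\kappa^3)$. Put
\begin{equation}\label{eq:omega}
\vartheta=\min(\phi,(T\kappa)^{-1/2}),\quad \omega=\kappa\phi+\frac1{T\phi};\qquad\text{then}\quad \vartheta\ll T^{-1/3},\quad T\vartheta^2\asymp\frac\phi\omega,\quad\omega\ll1.
\end{equation}
Let $S_I(t)$ be the contribution of $I$ to $\sum_{x\in\Lambda}w\,e(t\varrho(x)/L)$, where $w$ is a weight in $|x|/L$ or $\varrho(x)/L$. For positive $t\asymp T$, Lemma \ref{lem:poisson} gives
\begin{equation}\label{eq:P}
S_I(t)\lesssim\vartheta L^2\,\#\{\xi\in\Lambda^*\cap\Sigma_I:|L\ell_I(\xi)-t|\leq P^2\}.
\end{equation}
Here $\Sigma_I$ is a sector of angle $\lesssim\omega$ around $\nabla\varrho(e_1)$. We have $\ell_I=\varrho^*$ if $T\kappa\phi^2\geq P$ (the \defi{curved} case), and $\ell_I(\xi)=\ip\xi{e_1}$ otherwise (the \defi{flat} case). In both cases $\ell_I$ is Lipschitz, homogeneous of degree $1$, and $\asymp|\xi|$ on $\Sigma_I$. Neither $\Sigma_I$ nor $\ell_I$ depends on $\Lambda$.

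\subsection{Pairs of lattice points}

The next proof follows the iteration between a hypersurface and its dual introduced by Huang \cite{Huang}, keeping track of the curvature. For flat points in that method, compare Srivastava--Technau \cite{ST}.

\begin{lemma}\label{lem:pairs}
Let $\kappa\leq1$, and let $\varrho$ be a patch with $\tau\asymp\kappa^3$ and either $\phi\asymp\kappa$ or $\phi\asymp\kappa^2$. Let $\mathcal N(L)$ count the pairs $x,x'\in\Lambda$ in a slightly smaller sector with $|x|,|x'|\asymp L\gg1$ and $|\varrho(x)-\varrho(x')|\leq1/L$. Then
\[
\mathcal N(L)\lesssim(\phi/\kappa)L^2+L.
\]
\end{lemma}

\begin{proof}
Duality exchanges the two types. If $\phi L\leq1$, the sector has bounded width and $\mathcal N(L)\ll L$. Suppose $\phi L>1$, and put $\nu(L)=\kappa\mathcal N(L)/(\phi L^2)$. Note that
\begin{equation}\label{eq:small}
\phi^2L^2+\phi^2L/\tau\ll(\phi/\kappa)L^2.
\end{equation}
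Take $R=Y^\epsilon$ and $P=Y^{\epsilon^2}$. With $S$ as in Lemma \ref{lem:poisson} for a suitable $w\geq0$, we have
\[
\mathcal N(L)\ll\frac R{L^2}\int_0^{L^2/R}|S(t)|^2\,dt.
\]
For $t\leq P/\tau$, Lemma \ref{lem:poisson}(a) counts $O(P^4)$ vectors for each $t$ and $O(P^4(1+1/(\tau L)))$ vectors in all. Each is counted for $t$ in an interval of length $O(P^2)$. By \eqref{eq:small}, this range contributes $O(RP^{10})$ to $\nu(L)$.

Split the other $t$ into dyadic ranges $t\asymp LL^*$, with $L^*\ll L/R$. By Lemma \ref{lem:poisson}(b), only $L^*\gg1$ matters. As $P/L\ll1/L^*$, such a range contributes
\[
\ll P\,\frac{\phi^2}{\tau}\,\frac{RL}{L^*}\,\mathcal N^*(L^*)
\]
to $\mathcal N(L)$, where stars refer to the dual patch and lattice. If $(\tau/\phi)L^*\leq1$, then $\mathcal N^*(L^*)\ll L^*$, and the contribution to $\nu(L)$ is $O(PR)$ by \eqref{eq:small}. Otherwise it is $O(P\nu^*(L^*))$. Hence
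\[
\nu(L)\ll RP^{10}+P^2\max_{\phi/\tau<L^*\ll L/R}\nu^*(L^*).
\]
Each use of this inequality widens the sector by an arbitrarily small fixed proportion. The iteration ends after $O(1/\epsilon)$ steps and gives $\nu(L)\ll Y^{O(\epsilon)}$.
\end{proof}

\subsection{Two exponential sums}

Our first bound is of Weyl type. We average theta sums over dilations of their quadratic form, a device familiar from work of G\"otze \cite{Goetze}.

\begin{lemma}\label{lem:weyl}
Let $\varrho$ be as in section 2, let $1\leq L\leq T^{2/3}$ and $|t|\asymp T$, and let $w$ be a weight in $(|x|/L,\varrho(x)/L)$. Then
\[
\sum_{x\in\Lambda}w\,e(tL^2/\varrho(x)^2)\lesssim LT^{1/3}.
\]
\end{lemma}

\begin{proof}
Put $H=LT^{-1/3}$. The claim is trivial if $H\leq1$. Otherwise write the sum as $H^{-2}\int\Theta(y)\,dy$, where $\Theta(y)$ is the same sum with an extra factor $\chi((x-y)/H)$, for a fixed weight $\chi$ of integral $1$. The $y$ within $O(H)$ of the ray through a corner or flex contribute $O(LH)$, and $LH\leq LT^{1/3}$.

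For the other $y$, let $Q_y$ be the Hessian matrix of the phase. As $T(H/L)^3=1$, the phase differs from its quadratic Taylor polynomial at $y$ by a function that can be absorbed into the weight. Squaring and applying Poisson summation gives $|\Theta(y)|^2\ll H^2\mathcal Z(y)$, where $\mathcal Z(y)$ counts the $(h,\xi)\in(\Lambda-\Lambda)\times\Lambda^*$ with
\[
|h|\ll H,\qquad|Q_yh-\xi|\leq P/H.
\]
Put $\kappa=|k(\arg y)|$. By \eqref{eq:hess}, the singular values of $Q_y$ are comparable to $T/L^2$ and $\kappa T/L^2$. Also $Q_{ry}=r^{-4}Q_y$. We claim that
\begin{equation}\label{eq:theta}
\int_{r\asymp1}\mathcal Z(ry)\,dr\lesssim\kappa^{-2}.
\end{equation}
If $|\xi|\leq2P/H$, then $|h|\ll PL^2/(\kappa TH)\leq P/\kappa$, so there are $\lesssim\kappa^{-2}$ such pairs. A pair with $|\xi|\asymp M$ and $|\xi|>2P/H$ is counted for a set of $r$ of measure $O(\varepsilon)$, where $\varepsilon=P/(HM)$. It is counted only if the angle between $Q_yh$ and $\xi$ is $O(\varepsilon)$.

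Suppose that $h$ and $\xi$ are multiples of primitive vectors of lengths $\asymp H_0$ and $\asymp M_0$. There are $O(H_0^2)$ directions of $Q_yh$, separated by $\gg\kappa H_0^{-2}$. There are $O(M_0^2)$ directions of $\xi$, separated by $\gg M_0^{-2}$. So the number of close pairs of directions is
\[
\ll\min(H_0,M_0)^2+\varepsilon H_0^2M_0^2/\kappa\ll PH_0M_0/\kappa.
\]
Each comes from $O(HM/(H_0M_0))$ pairs $(h,\xi)$. Multiplying by $\varepsilon$ and summing over dyadic ranges proves \eqref{eq:theta}.

By Cauchy's inequality, these $y$ contribute $\lesssim H^{-1}L^2\int|k(\theta)|^{-1}d\theta$, the integral being over $\theta$ at distance $\gg T^{-1/3}$ from the flexes. It is $O(\log T)$ by Lemma \ref{lem:flex}(a).
\end{proof}

\begin{lemma}\label{lem:fourth}
Let $1\leq C\ll T$ and $C'\asymp C$, and let $w$ be a weight. Then
\[
\Bigl\|\sum_cw(c/C,t/T)\,e\bigl(-t\sqrt{C'/c}\bigr)\Bigr\|_4\lesssim C^{1/2}.
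\]
\end{lemma}

\begin{proof}
If $C\leq T^{1/2}$, separate the variables in $w$ by Fourier inversion and apply Theorem \ref{thm:RS} with $b=-1/2$. Otherwise put $M=T/C\leq T^{1/2}$, and take $t>0$ by symmetry. Poisson summation and stationary phase turn the sum into
\[
CT^{-1/2}\sum_mw_1(m/M,t/T)\,e\bigl(-3(t^2C'm/4)^{1/3}\bigr)+O(1)
\]
for another weight $w_1$. Substitute $t'=t^{2/3}T^{1/3}$ and apply Theorem \ref{thm:RS} with $b=1/3$. The norm is $\lesssim CT^{-1/2}M^{1/2}=C^{1/2}$.
\end{proof}

\section{Estimates for twist classes}

In this section, we reduce both counts to oscillatory sums over dyadic blocks. We then prove the mean value estimates that they share, and deduce Theorem \ref{thm:twist}.

\subsection{Decomposition and outline}

Fix an index $j$ in Proposition \ref{prop:factor}; all implied constants are independent of $j$. Write $\delta=\delta_j$, let $\alpha,\gamma$ run over their classes modulo $q$, and put
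\[
h=|\gamma|^4\varrho([\delta\gamma^3]\alpha)^2,\qquad W_j(s)=\sum_{\alpha,\gamma}h^{-s},\qquad\text{so that}\quad V(s)=\sum_jr_j\lambda_j^{-s}W_j(s).
\]
Expanding $g(\theta)^{-2s}=\sum_m\Phi_s(m)e^{im\theta}$ gives
\begin{equation}\label{eq:W}
W_j(s)=\sum_m\Phi_s(m)[\delta]^m\mathcal L(s,m;\alpha_j)\mathcal L(2s,3m;\gamma_j).
\end{equation}
As $g$ is continuous and piecewise smooth, $\Phi_s(m)\ll(1+|s|)^2/(1+m^2)$ in vertical strips. The convexity bound for $\mathcal L(s,m;\cdot)$ is $(1+|s|+|m|)^{\max(1-\operatorname{Re}s,0)+\epsilon}$. So $W_j$ and $V$ continue to $\operatorname{Re}s>1/3$ with polynomial growth, and with at most simple poles at $1$ and $1/2$.

For the count $N$, put $n=cd^2h$ with $c,d\geq1$, and $a=\mu*\mu$. For $N\tw$, take instead $c=1$ and $a=\mu$. In either case let $N_j(y)$ be the sum of $a(d)$ over the tuples with $n\leq y$. Its Dirichlet series $Z_j$ is $\zeta(s)\zeta(2s)^{-2}W_j(s)$ or $\zeta(2s)^{-1}W_j(s)$. Put
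\[
\Delta_j(y)=N_j(y)-\operatorname{res}_{s=1}Z_j(s)y^s/s.
\]
By \eqref{eq:Z} and the estimate for squarefree integers,
\begin{equation}\label{eq:sumj}
\Delta(y^6)=\sum_jr_j\Delta_j(y/\lambda_j)+O(y^{1/3}),\qquad \Delta\tw(y^6)=\frac12\sum_jr_j\Delta_j(y/\lambda_j)+O(1)
\end{equation}
in the respective cases. For bounded $y$ we trivially have $\Delta_j(y)\ll y^{1/2}$.

Take a smooth dyadic partition of unity, with weight $w\geq0$, in each of $c$, $d$, $|\alpha|^2$ and $|\gamma|^2$. A \defi{block} is a choice of respective sizes $C,D,A,G\geq1$. We write $\sum^\flat$ for the weighted sum over a block, and we put
\[
K=DG,\qquad Z^\flat(s)=\sum\nolimits^\flat a(d)n^{-s}.
\]
A block is \defi{relevant} if $CAK^2\asymp Y$. There are $O(\log^3Y)$ relevant blocks, and each has $O(Y/K)$ terms.

Let $F(v)=e^{-v}N_j(e^v)$, and define $F^\flat$ likewise. The Fourier transform $\int F^\flat(v)e^{-itv}dv$ is $Z^\flat(1+it)/(1+it)$. Fix an even weight $\psi$ equal to $1$ on $[-1,1]$, and let $\mathcal K_T$ be the function with Fourier transform $\psi(t/T)$.

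\begin{lemma}\label{lem:low}
For $Y\leq y\leq2Y$ we have
\[
\Delta_j(y)=y\sum_{\textup{relevant blocks}}(F^\flat-F^\flat*\mathcal K_U)(\log y)+O(Y^{1/3+O(\eta)}).
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Gaussian with Fourier transform $e^{-t^2/U^2}$. Then
\[
(F*\mathcal G)(v)=\frac1{2\pi i}\int_{(2)}Z_j(s)e^{(s-1)v+(s-1)^2/U^2}\,\frac{ds}s.
\]
By Theorem \ref{thm:RH} we may move the line to $\operatorname{Re}s=1/3+\eta$, crossing only the pole at $1$. The Gaussian factor does not change the residue, which is a polynomial in $v$ of degree at most $1$. Now $\mathcal K_U$ is the convolution of $\mathcal G$ with an even Schwartz function of integral $1$ and width $1/U$, which preserves this polynomial. Since also $F(v)\ll1+|v|$, we find that $y(F*\mathcal K_U)(\log y)$ is the main term of $N_j(y)$, up to the stated error.

All higher moments of $\mathcal K_T$ vanish. So a single term contributes
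\begin{equation}\label{eq:term}
\ll_N|a(d)|\,n^{-1}(1+T|v-\log n|)^{-N}
\end{equation}
to $(F-F*\mathcal K_T)(v)$. Taking $T=U$, we see that the blocks which are not relevant are negligible in total.
\end{proof}

For a relevant block, define
\[
E=\int b(t)Y^{1+it}Z^\flat(1+it)\,dt,
\]
where $b$ is supported on $|t|\asymp T$ and $b^{(i)}\ll_iT^{-1-i}$. Here we also allow $a=1$.

\begin{lemma}\label{lem:reduce}
Let $1/3<\sigma<1/2$. Suppose that $E\lesssim Y^\sigma$ whenever $KT\ll Y^{1-\sigma}$. Then the corresponding error in \eqref{eq:sumj} is $O(y^{\sigma+\epsilon})$.
\end{lemma}

\begin{proof}
We bound the contribution of a block to Lemma \ref{lem:low}, with $y=Y$. If $Y^{1-\sigma}/K\leq U$, it is $\lesssim Y/K\leq UY^\sigma$. Otherwise choose $T_0\asymp Y^{1-\sigma}/K$ of the form $2^iU$. Then $Y(F^\flat*\mathcal K_{T_0}-F^\flat*\mathcal K_U)(\log Y)$ is a sum of $O(\log Y)$ integrals $E$. By \eqref{eq:term}, what remains is
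\[
\lesssim\sum\nolimits^\flat\frac Yn\,f\Bigl(\frac{T_0}P\log\frac Yn\Bigr),
\]
where $f\geq0$ is a Schwartz function with compactly supported Fourier transform and $f\geq1$ on $[-1,1]$. Apply Fourier inversion to $f$. The frequencies $|t|\ll U$ contribute $\lesssim(U/T_0)Y/K\ll UY^\sigma$, and the others give integrals $E$ with $a=1$.

As $\eta$ is arbitrary, $\Delta_j(y)\ll y^{\sigma+\epsilon}$ for all $y>0$. Now sum over $j$ by Proposition \ref{prop:factor}(b).
\end{proof}

\subsection{Mean value estimates}

For a block, put $L=A^{1/2}$, $B=T^2/A$, $A_0=\min(A,T^2)$ and
\[
S(t)=\sum_{\alpha,\gamma}w(|\alpha|^2/A)\,w(|\gamma|^2/G)\,e\Bigl(t\,\frac{|\gamma|^2}G\,\frac{\varrho([\delta\gamma^3]\alpha)}L\Bigr).
\]
Let $\mathfrak d$ be the least value of $\ang(\delta\nu)$ over $\nu\in\OO$ with $0<|\nu|^2\ll(1+B)G^3$.

\begin{prop}\label{prop:S}
The following statements hold.
\begin{enumerate}
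\item $\|S\|_1\lesssim G(T^{1/2}+A_0^{1/2}T^{-1/3})$.
\item $\|S\|_2^2\lesssim G^2(A_0+A_0^{3/2}T^{-2/3})$.
\item $\|S\|_2^2\lesssim AGT$.
\item $\|S\|_2^2\lesssim TA^{1/2}G^{3/2}+A_0G\min(T^{1/3},\mathfrak d^{-1/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
By conjugation we may restrict to $t>0$.

\emph{Step 1: proof of \textup{(c)}.} By Lemma \ref{lem:transfer} we may replace the exponential by $h^{-it}$. As in \eqref{eq:W}, the sum becomes $\sum_m\Phi_{it}(m)[\delta]^mM_1(t,m)M_2(2t,3m)$. Here $M_1(t,m)=\sum_\alpha w(|\alpha|^2/A)[\alpha]^m|\alpha|^{-2it}$, and $M_2$ is the analogous sum over $\gamma$. Since $g$ is Lipschitz, $\sum_m(1+m^2/T^2)|\Phi_{it}(m)|^2\ll1$. So the square of our sum is
\[
\ll\sum_m(1+m^2/T^2)^{-1}|M_1(t,m)M_2(2t,3m)|^2.
\]
Express $M_1$ and $M_2$ as Mellin integrals on the critical line. The poles are negligible because $T\geq U$. For $M\geq T$, Theorem \ref{thm:Duke} and H\"older's inequality give $\sum_{|m|\leq M}\int_{t\asymp T}|M_1M_2|^2dt\ll AGM^{2+\epsilon}$. Summing dyadically, with the trivial bound when $M$ exceeds a large power of $Y$, proves (c).

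\emph{Step 2: the range $L\geq PT$.} Fix $\gamma$, and let $S_0(t)=\sum_{x\in\Lambda}w(|x|^2/A)e(t\varrho(x)/L)$ be the inner sum. Smooth $g$ within $P/L$ of the corners. This gives a homogeneous function $\tilde\varrho$ with $\tilde\varrho-\varrho\ll P$ on the support of the sum. With $\tilde\varrho$ in place of $\varrho$, the summand has $i$th derivatives $O(P^{-i})$. So the new sum is a multiple of the corresponding integral, up to a negligible error, and that integral is negligible by radial integration by parts.

The two sums differ only at points within $O(P)$ of finitely many rays. There
\[
e(t\varrho/L)-e(t\tilde\varrho/L)=2\pi it\,\frac{\varrho-\tilde\varrho}L\int_0^1e\bigl(t(\tilde\varrho+y(\varrho-\tilde\varrho))/L\bigr)\,dy.
\]
Counting close pairs gives $\|S_0\|_2^2\lesssim(T/L)^2\cdot L\cdot L/T=T$. Thus $\|S\|_2^2\lesssim G^2T$, which implies (a) and (b), and also (d) when $G\leq A$. For $G\geq A$, part (d) always follows from (c). From now on we assume $L\leq PT$, so that $A\lesssim A_0$.

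\emph{Step 3: proof of \textup{(a)} and \textup{(b)}.} Fix $\gamma$ and decompose $S_0$ as in section \ref{sec:poisson}. The thin part involves points within $\lesssim1$ of finitely many rays. Its mean square is therefore $\lesssim L$, which is acceptable. The sector $\Sigma_I$ contains $\lesssim\omega B+B^{1/2}$ vectors with $|\xi|^2\asymp B$. So \eqref{eq:P} and \eqref{eq:omega} give
\[
\|S_I\|_1\lesssim\vartheta AT^{-1}(\omega B+B^{1/2})=\vartheta\omega T+\vartheta A^{1/2}\ll T^{1/2}+A^{1/2}T^{-1/3}.
\]
This proves (a).

If $A\leq T$, then $\|S_I\|_2^2\lesssim A$ directly from Lemma \ref{lem:pairs}. Let $A\geq T$. By \eqref{eq:P} we have $\|S_I\|_2^2\lesssim\vartheta^2A^2T^{-1}\mathcal N$, where $\mathcal N$ counts the pairs of these vectors with $|\ell_I(\xi)-\ell_I(\xi')|\leq B^{-1/2}$. In the curved case, $\mathcal N\lesssim\kappa B+B^{1/2}$ by Lemma \ref{lem:pairs}. In the flat case, $\mathcal N\lesssim B^{1/2}(1+\omega^2B)$ trivially, and $\vartheta\omega\lesssim1/T$. In both cases $\|S_I\|_2^2\lesssim A+\vartheta^2A^{3/2}$, which proves (b).

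\emph{Step 4: proof of \textup{(d)}.} We may assume $G\leq A\lesssim T^2$. The thin parts contribute $\lesssim G^2L\lesssim TA^{1/2}G^{3/2}$. Fix $I$, and now include the sum over $\gamma$ in $S_I$. Put $\iota=2/(q\sqrt{-3})$. For $\beta\in\OO$ with $|\beta|^2\asymp B$, consider the points
\[
p=\iota[\delta\gamma^3]\beta\cdot\frac{LG}{T|\gamma|^2},\qquad|p|\asymp1.
\]
By \eqref{eq:P}, we have $\|S_I\|_2^2\lesssim\vartheta^2A^2T^{-1}\mathcal N$, where $\mathcal N$ now counts the $(\beta,\gamma,\beta',\gamma')$ with $p,p'\in\Sigma_I$ and $|\ell_I(p)-\ell_I(p')|\leq1/T$.

Put $\varepsilon=(BG)^{-1/2}\geq1/T$, and cut $\Sigma_I$ into $\lesssim1+\omega/\varepsilon$ sectors of angle at most $\varepsilon$. For a pair in one such sector we have $p-p'\ll\varepsilon$, that is,
\begin{equation}\label{eq:farey}
\beta'/\beta=f(\gamma/\gamma')+O(\varepsilon),\qquad f(z)=z^3/|z|^5.
\end{equation}
We count the solutions as in \cite[Lemma 1]{FI}. There are $O(B_1^2)$ fractions $\beta'/\beta$ whose reduced denominator has norm $\asymp B_1$. They are separated by $\gg1/B_1$, and each arises from $O(B/B_1)$ pairs. The same holds for $\gamma/\gamma'$, with $G$ and $G_1$. As $f$ is a three-to-one local diffeomorphism, the number of pairs of fractions satisfying \eqref{eq:farey} is
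\[
\ll\min(B_1,G_1)^2+\varepsilon^2B_1^2G_1^2\ll B_1G_1.
\]
So \eqref{eq:farey} has $\lesssim BG$ solutions, and $\mathcal N\lesssim(1+\omega/\varepsilon)BG$. By \eqref{eq:omega},
\[
\|S_I\|_2^2\lesssim AG\bigl(T\vartheta^2+\phi(BG)^{1/2}\bigr)\ll AG\cdot T\vartheta^2+TA^{1/2}G^{3/2}.
\]
If $\kappa=1$, then $T\vartheta^2\leq1$, and the first term is absorbed by the second. If $\kappa=\phi$, then $\omega\geq\phi^2$, so $T\vartheta^2\ll\min(T^{1/3},\omega^{-1/2})$. In that case $\Sigma_I$ lies within an angle $\lesssim\omega$ of the gradient at a flex, by \eqref{eq:hess}. Since $p$ is parallel to $\sqrt{-3}\,\delta\beta\gamma^3$, either $\mathcal N=0$ or $\mathfrak d\lesssim\omega$. This proves (d).
\end{proof}

\subsection{Asymptotic estimates}\label{sec:twist}

We now separate $c$ from the other variables in $E$. Put
\[
z=\frac{d\sqrt h}{KL}\asymp1,\qquad C'=\frac Y{AK^2}\asymp C,\qquad z_c=\sqrt{C'/c},\qquad\Omega(v)=e^v\int b(t)e^{itv}\,dt.
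\]
Then $E=\sum^\flat a(d)\,\Omega(-2\log(z/z_c))$. Let $\chi$ be a weight equal to $1$ on the range of $z/z_c$. The function $\chi(x)\Omega(-2\log x)$ is $O_N((1+T|x-1|)^{-N})$. So it equals $\int b_1(t)e(t(x-1))\,dt$ with $b_1^{(i)}\ll_iT^{-1-i}$, and integration by parts shows that only $|t|\asymp T$ matters. Hence
\begin{equation}\label{eq:E}
E=\int\mathcal R(t)\sum_cw(c/C)z_cb_1(tz_c)e(-tz_c)\,dt,\qquad\mathcal R(t)=\sum_da(d)w(d/D)S(td/D).
\end{equation}
We have
\begin{equation}\label{eq:R}
\|\mathcal R\|_1\lesssim D\|S\|_1\qquad\text{and}\qquad\|\mathcal R\|_2\lesssim D^{1/2}\|S\|_2.
\end{equation}
The first bound is the triangle inequality. For the second, use Lemma \ref{lem:transfer} to replace $e(tz)$ by $z^{-it}$. The sum over $d$ then factors out and is bounded by \eqref{eq:mob}. Another use of Lemma \ref{lem:transfer} returns us to $S$.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
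We apply Lemma \ref{lem:reduce} with $\sigma=4/9$. Here $c=1$ and $Y\asymp AK^2$, and \eqref{eq:E} gives $E\ll\|\mathcal R\|_1\ll\|\mathcal R\|_2$. Suppose $KT\ll Y^{5/9}$.

If $K\leq A$, then $T\ll A^{2/3}$. As $A_0^{1/2}\leq(AT)^{1/3}$, Proposition \ref{prop:S}(a) gives $E\lesssim KA^{1/3}\ll Y^{4/9}$. If $K\geq A$, then $A\ll Y^{1/3}$, and Proposition \ref{prop:S}(c) gives $E\lesssim(AKT)^{1/2}\ll Y^{4/9}$. Putting $y=X^{1/6}$ completes the proof.
\end{proof}

\section{Estimates for rational isomorphism classes}

In this section, we restore the twisting parameter $c$.

\subsection{Proof of main result}

\begin{lemma}\label{lem:E}
The integral $E$ is negligible unless $C\ll T$. Moreover:
\begin{enumerate}
\item $|E|^4\lesssim C^2D^3\|S\|_1^2\|S\|_2^2$;
\item if $A\leq T^{4/3}$, then $E\lesssim KA^{1/2}T^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_0=C'/z^2$, and apply Poisson summation to $\sum_cw(c/C)\Omega(\log(c_0/c))$. By the definition of $\Omega$ and integration by parts, only frequencies $m$ with $|m|\asymp T/C$ matter. This proves the first claim. Substituting $c=c_0(1+x/T)$ in each Fourier integral, we obtain
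\[
\frac CT\sum_{|m|\asymp T/C}w_m(z)\,e(-mC'/z^2),
\]
where the $w_m$ have uniformly bounded derivatives. For fixed $m,d,\gamma$, Lemma \ref{lem:weyl} applies to the sum over $\alpha$. This gives (b).

By \eqref{eq:E}, H\"older's inequality and Lemma \ref{lem:fourth},
\[
E\lesssim C^{1/2}\|\mathcal R\|_{4/3}\leq C^{1/2}\|\mathcal R\|_1^{1/2}\|\mathcal R\|_2^{1/2}.
\]
Now (a) follows from \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:reduce} with $\sigma=21/43$, so we may assume $KT\ll Y^{22/43}$. Put $\lambda=1+A_0^{1/2}T^{-2/3}$. Proposition \ref{prop:S}(a), (b) and (d) give
\[
\|S\|_1^2\lesssim G^2T\lambda,\qquad\|S\|_2^2\lesssim(G^2A\lambda)^{3/5}(TA^{1/2}G^{3/2}\lambda)^{2/5}=G^{9/5}A^{4/5}T^{2/5}\lambda.
\]
Insert these in Lemma \ref{lem:E}(a). Using $D^3\leq D^{19/5}$ and $Y\asymp CAK^2$, we obtain
\begin{equation}\label{eq:key}
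|E|^4\lesssim Y^2K^{-1/5}T^{7/5}A^{-6/5}\lambda^2.
\end{equation}

Suppose first that $A\leq T^{4/3}$, so $\lambda\ll1$. Multiply \eqref{eq:key} by the $12/5$th power of Lemma \ref{lem:E}(b). This gives $|E|^{32/5}\lesssim Y^2(KT)^{11/5}$, whence
\[
|E|^{32}\lesssim Y^{10}(KT)^{11}\ll Y^{672/43},\qquad\text{that is,}\qquad E\lesssim Y^{21/43}.
\]

Suppose next that $A>T^{4/3}$. Then $\lambda^2\ll AT^{-4/3}$, and \eqref{eq:key} gives $|E|^4\lesssim Y^2(KT)^{-1/5}$. This suffices if $KT\geq Y^{10/43}$. Otherwise we use Lemma \ref{lem:E}(a) and Proposition \ref{prop:S}(a)--(b), with $C\ll T$ and $A_0\leq T^2$. They give $|E|^4\lesssim K^4T^{17/3}$, so $E\lesssim(KT)^2\leq Y^{20/43}$.

Thus $\Delta(y^6)\ll y^{21/43+\epsilon}$, as required.
\end{proof}

\begin{remark}\label{rmk:quasi}
This proof needs only that $\zeta(s)\neq0$ for $\operatorname{Re}s>9/10$. Then \eqref{eq:mob} holds with $D^{9/10}$, so Lemma \ref{lem:E}(a) holds with $D^{19/5}$, which is all we used. The exponent $1/3$ in Lemma \ref{lem:low} becomes $9/20$. The elementary sieve, split at $d=y^{10/21}$, counts squarefree integers with error $O(y^{10/21+\epsilon})$. Both exponents are less than $21/43$.
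\end{remark}

\subsection{The mean square}

\begin{proof}[Proof of Theorem \ref{thm:mean}\textup{(a)}]
Fix $3/8<\sigma<1/2$ and then a small $\epsilon>0$. Put
\[
\mathfrak m(\delta)=\sup_{0\neq\nu\in\OO}|\nu|^{-2-\epsilon}\ang(\delta\nu)^{-1}\gg1.
\]
By Lemma \ref{lem:flex}(c) and the divisor bound, $\sum_\delta\mathfrak m(\delta)|\delta|^{-2-\epsilon}<\infty$. We claim that
\begin{equation}\label{eq:S34}
\|S\|_2^2\ll Y^{O(\epsilon)}(TAG^2)^{3/4}\mathfrak m(\delta)^{1/8}.
\end{equation}
For $A\leq T$, take the geometric mean of Proposition \ref{prop:S}(b) and (c). For $A\geq T$, use (d). Its first term is at most $(TAG^2)^{3/4}$. Since $A_0\ll A^{3/4}T^{1/2}(1+B)^{-1/4}$, its second term is at most
\[
A_0GT^{1/4}\mathfrak d^{-1/8}\ll(TAG^2)^{3/4}\bigl((1+B)G^3\mathfrak d\bigr)^{-1/8}.
\]
This proves \eqref{eq:S34}.

By Plancherel's theorem, the mean square on $[Y,2Y]$ of the contribution of a block to Lemma \ref{lem:low} is $\ll\int_{|t|\geq U}|YZ^\flat(1+it)|^2t^{-2}\,dt$. The range $|t|\geq Y^3$ contributes $O(1)$. In a range $|t|\asymp T\leq Y^3$, factor $Z^\flat$ into sums over $c$, over $d$, and over $(\alpha,\gamma)$. The first is negligible unless $C\ll T$, by Poisson summation. By \eqref{eq:mob}, Lemma \ref{lem:transfer} and \eqref{eq:S34}, this range contributes
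\[
\lesssim(C/T)D\|S\|_2^2\ll(C/T)^{3/4}D\|S\|_2^2\ll Y^{3/4+O(\epsilon)}\mathfrak m(\delta)^{1/8}.
\]
So $\Delta_j$ has root mean square $O(Y^\sigma\mathfrak m(\delta_j)^{1/16})$ on $[Y,2Y]$, for all $Y>0$. By H\"older's inequality and Proposition \ref{prop:factor}(c),
\[
\sum_j|r_j|\lambda_j^{-\sigma}\mathfrak m(\delta_j)^{1/16}\leq\Bigl(\sum_\delta m(\delta)^{16/15}|\delta|^{(2+\epsilon)/15}\Bigr)^{15/16}\Bigl(\sum_\delta\frac{\mathfrak m(\delta)}{|\delta|^{2+\epsilon}}\Bigr)^{1/16}<\infty.
\]
By \eqref{eq:sumj}, the root mean square of $\Delta(y^6)$ on $[Y,2Y]$ is $O(Y^\sigma)$. The result follows.
\end{proof}

\subsection{A lower bound}

We will find a frequency at which the terms of $V(s)$ oscillate. Different points of the curve $\{\varrho=1\}$ may produce the same frequency, so we first limit such coincidences. Below, a \defi{gradient} is a value of $n(\theta)$, including the one-sided values at corners.

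\begin{lemma}\label{lem:finite}
There is a gradient $n_0$ of rational direction such that $|n_0|^2$ has degree divisible by $5$, and only finitely many gradients $n$ of rational direction satisfy $|n|^2/|n_0|^2\in\Q$.
\end{lemma}

\begin{proof}
We use the coordinates $(a,b)$. For a vector $v$, consider the five values of $\det(v,x)^6/\sB(x)$ at the roots $x$ of $\partial_v\sB$. The form $\sB$ is squarefree, since its Hessian is. So these values are finite and nonzero when $\sB(v)\ne0$. As $v$ tends to a root of $\sB$, one of them tends to $0$ and the others have finite nonzero limits. Thus the unordered five-tuple, up to scaling, is a nonconstant rational function of the direction of $v$, and it has finite fibres.

The branch defined by $\sB$ occurs in $\varrho$, for instance near a real root of $\sA_0$. Hilbert's irreducibility theorem gives a dense set of rational directions $v$ for which $\partial_v\sB$ is irreducible. Choose such a $v_0$, tangent to this branch, for which the five values are not all equal. Let $n_0$ be the gradient at the point of tangency. The five values are conjugate, of degree $5$, and the one at that point is a rational multiple of $\sqrt3\,|n_0|^{-6}$. Hence $5$ divides the degree of $|n_0|^2$.

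Let $n$ be as in the statement, with rational tangent $v$. It cannot come from the branch of $\sA$, because $\partial_v\sA$ is cubic and \eqref{eq:n12} would make the degree of $|n|^2$ prime to $5$. So one of the five values for $v$ is a rational multiple of one for $v_0$. Taking conjugates, the two five-tuples are proportional. This leaves finitely many directions $v$.
\end{proof}

\begin{prop}\label{prop:res}
Let $w\geq0$ be a nonzero weight on $(0,\infty)$. There is a $\Xi>0$ such that, with $F(y)=w(\varrho(y)/T)e(\Xi\varrho(y))$,
\[
\mathcal S:=\sum_{0\neq x\in\OO_3}F\bigl(x/\sqrt{\df(x)}\bigr)
\]
satisfies $|\mathcal S|\gg T^{3/2}$ for all large $T$.
\end{prop}

\begin{proof}
Take $Y=T^2$. For now, fix any $\Xi>0$ with $\Xi^2|n_0|^2\in\Q$. In this proof put
\[
\upsilon=\lambda_j^{1/2}|\gamma|^2[\delta_j\gamma^3],\qquad K=|\upsilon|,\qquad L=T/K.
\]
By Proposition \ref{prop:factor}, $\mathcal S=\sum_{j,\gamma}r_j\sum_\alpha F(\upsilon\alpha)$. The sum of $|r_j|$ over the $(j,\gamma)$ with $K$ in a dyadic range is $O(K)$. Each inner sum is $O(L^2)$, so the terms with $K>T^{11/20}$ contribute $o(T^{3/2})$. Decompose the other inner sums as in section \ref{sec:poisson}, with $t=\Xi T$. Each thin part is $\lesssim L$, so together they contribute $\lesssim T$. Let $c>0$ be a small constant.

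\emph{Step 1: the range $T^c<K\leq T^{11/20}$ contributes $o(T^{3/2})$.} By \eqref{eq:P} and \eqref{eq:omega}, an arc $I$ and a dyadic range of $K$ contribute $\lesssim T^{3/2}\mathcal T$, where
\[
\mathcal T=(\phi/\omega)^{1/2}K^{-2}\sum_{j,\gamma}|r_j|\,\mathcal N_{j,\gamma}.
\]
Here $\mathcal N_{j,\gamma}$ counts lattice points within $\lesssim K/T\leq K^{-4/5}$ of an arc or segment of length $\lesssim\omega K$. It suffices to show that $\mathcal T\lesssim K^{-1/40}$.

Suppose $\phi\geq K^{-1/20}$. We are then in the curved case, and by \eqref{eq:hess} the arc has radius of curvature $\asymp\kappa K\gg K^{19/20}$. We use Jarn\'ik's classical argument. Three of the points near a piece of length $K^{1/4}$ span a triangle of area $o(1)$, so they are collinear. A line contains $\lesssim(K\cdot K^{-4/5})^{1/2}$ of them. Thus $\mathcal N_{j,\gamma}\lesssim K^{17/20}$ and $\mathcal T\lesssim K^{-1/8}$.

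Suppose $\phi<K^{-1/20}$, and use $\mathcal N_{j,\gamma}\lesssim\omega K+1$. The term $\omega K$ contributes $\lesssim\phi^{1/2}$ to $\mathcal T$. If $\kappa=1$, the term $1$ contributes $\lesssim K^{-1}$. Let $\kappa=\phi$, and let $n$ be the gradient at the adjacent flex. By Lemmas \ref{lem:flex}(b) and \ref{lem:finite}, the algebraic number $\Xi^2|n|^2$ is irrational. If $\mathcal N_{j,\gamma}\neq0$, it lies within $\lesssim\omega$ of a fraction $|\xi|^2/K^2$, whose denominator divides $3q^2\lambda_j|\gamma|^4$. By Roth's theorem there are $\lesssim\omega b^2$ such fractions with reduced denominator of size $b\ll K^2$. For fixed $j$, divisibility restricts each of them to $\lesssim Kb^{-1/2}$ values of $\gamma$. So the number of $\gamma$ with $\mathcal N_{j,\gamma}\neq0$ is
\[
\lesssim\min(\omega K^4,K\lambda_j^{-1/2})\leq\omega^{1/4}K^{7/4}\lambda_j^{-3/8}.
\]
As $(\phi/\omega)^{1/2}\leq\omega^{-1/4}$, the term $1$ contributes $\lesssim K^{-1/4}$ to $\mathcal T$.

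\emph{Step 2: the range $K\leq T^c$.} Apply Poisson summation on each arc, and restore the thin part in each of the $O(K^2)$ surviving integrals. With $\iota=2/(q\sqrt{-3})$ as before,
\[
\sum_\alpha F(\upsilon\alpha)=\frac{T^2}{K^2\operatorname{covol}(q\OO)}\sum_{\beta\in\iota\OO,\ |\beta|\ll K}e(\ip\beta{\alpha_j})\,\mathcal I(\beta/\bar\upsilon)+O(T^{1+\epsilon}),
\]
where
\[
\mathcal I(p)=\iint w(r)e(Tr\psi(\theta))\,\frac{r\,dr\,d\theta}{g(\theta)^2},\qquad\psi(\theta)=\Xi-\frac{\ip p{e^{i\theta}}}{g(\theta)}.
\]
We have $|\psi|+|\psi'|\asymp|p-\Xi n(\theta)|$. The set of all $\Xi n(\theta)$ is compact and semialgebraic over the real algebraic numbers, and $p=\beta/\bar\upsilon$ has bounded degree and height $O(K^{O(1)})$. By Liouville's inequality, the distance from $p$ to this set is either $0$ or $\gg K^{-O(1)}$. In the second case $\mathcal I(p)\lesssim K^{O(1)}/T$, since only $\theta$ with $\psi(\theta)\lesssim1/T$ matter. For small $c$, these terms contribute $o(T^{3/2})$.

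In the first case $p=\Xi n$. As $p$ has rational direction and $|p|^2\in\Q$, the gradient $n$ belongs to the finite set of Lemma \ref{lem:finite}. It does not come from a flex, by Lemma \ref{lem:flex}(b). Stationary phase gives $\mathcal I(\Xi n)\sim c_n(\Xi T)^{-1/2}$, where $c_n$ is independent of $\Xi$ and is a nonempty sum of positive multiples of $e(\pm1/8)$. In particular $\operatorname{Re}c_n>0$. We conclude that
\[
\lim_{T\to\infty}\frac{\mathcal S}{T^{3/2}}=\frac{\sum_nc_na_n(\Xi)}{\Xi^{1/2}\operatorname{covol}(q\OO)},\qquad a_n(\Xi)=\sum_{j,\gamma:\ \Xi n\bar\upsilon\in\iota\OO}\frac{r_j}{|\upsilon|^2}\,e(\ip{\Xi n\bar\upsilon}{\alpha_j}).
\]

\emph{Step 3: the choice of $\Xi$.} Each $\upsilon$, and each $\Xi n$ above, lies in exactly one of the sets $\mathcal A_s=\sqrt s\,\Q(\sqrt{-3})^\times$ with $s\geq1$ squarefree. Put $b_s=\sum_{\upsilon\in\mathcal A_s}r_j|\upsilon|^{-2}$. Apply Proposition \ref{prop:factor}(a) to the indicator function of the intersection of $\mathcal A_s$ with a large disc. It shows that $b_s$ is a fixed positive multiple of the density of the points $x/\sqrt{\df(x)}$ lying in $\mathcal A_s$. Thus $b_s\geq0$. In the same way $\sum_sb_s>0$, because $\df(x)\geq1$.

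Choose $s_0$ with $b_{s_0}>0$, and $\Xi_1>0$ with $\Xi_1n_0\in\mathcal A_{s_0}$. If $\Xi_1n\in\mathcal A_s$, then $a_n(m!\,\Xi_1)\to b_s$ as $m\to\infty$, by dominated convergence. So $\sum_nc_na_n(\Xi)$ has positive real part for $\Xi=m!\,\Xi_1$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}\textup{(b)}]
Suppose the claim is false. Then $\Delta(y^6)$ has root mean square $O(Y^{\sigma_0})$ on $[Y,2Y]$, for some $1/4<\sigma_0<1/3$. So $Z(s)$ continues to $\operatorname{Re}s>\sigma_0$ with polynomial growth and no new poles. Fix $\sigma\in(\sigma_0,1/3)$. Plancherel's theorem gives $\|Z(\sigma+it)\|_2\ll T^{1/2}$.

By Theorem \ref{thm:RH} and the functional equation, $1/\zeta(s)\ll(1+|t|)^{\operatorname{Re}s-1/2+\epsilon}$ in closed strips inside $0<\operatorname{Re}s<1/2$. We already know $V$ in $\operatorname{Re}s>1/3$. Thus \eqref{eq:Z} continues it to $\operatorname{Re}s\geq\sigma$ with polynomial growth and no new poles, and $\|V(\sigma+it)\|_2\lesssim T^\sigma$. Now
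\[
\mathcal S=\frac1{\pi i}\int_{(2)}V(s)T^{2s}\Bigl(\int w(r)e(\Xi Tr)r^{2s-1}\,dr\Bigr)ds.
\]
The inner integral is $O(T^{-1/2})$, and it is negligible unless $|\operatorname{Im}s|\asymp T$. Moving the line to $\operatorname{Re}s=\sigma$ gives $\mathcal S\lesssim T^{3\sigma+1/2}$. Since $\sigma<1/3$, this contradicts Proposition \ref{prop:res}.
\end{proof}

\begin{remark}\label{rmk:gap}
The expected bound $\Delta(X)\ll X^{1/18+\epsilon}$ is the analogue of the conjectured exponent $1/3$ in the ternary divisor problem. Our pointwise exponent is set by the blocks with $(C,A,G)=(T^{3/4},T^{7/6},T^{5/6})$. In mean square, the block $C=A=G=T$ gives $X^{1/16}$. To reach $X^{1/18}$ there we would need $\|S\|_2\lesssim T^{4/3}$, whereas Proposition \ref{prop:S} gives $T^{3/2}$. The implied constant in Theorem \ref{thm:mean}(a) is ineffective, because of Roth's theorem.
\end{remark}

\section{Computations}

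It remains to verify the facts about Hessians used in Lemma \ref{lem:flex}. In the coordinate $x=-49b/(a+7b)$, the forms $\sA$ and $\sB$ are constant multiples of the homogenizations of
\begin{align*}
f_4&=(x^2+13x+49)(x^2+5x+1),\\
f_6&=(x^2+13x+49)(x^4+14x^3+63x^2+70x-7).
\end{align*}
The Hessian of $f_m$ is a constant multiple of $mf_mf_m''-(m-1)f_m'^2$. For $m=4,6$ this expression equals $-4H_4$ and $-9H_8$, respectively, where
\begin{align*}
H_4&=13x^4+522x^3+5671x^2+24378x+38653,\\
H_8&=13x^8+756x^7+16562x^6+189840x^5+1264935x^4\\
&\qquad+5012112x^3+11451986x^2+14003220x+8018605.
\end{align*}
Both have the full degree $2m-4$, so neither Hessian vanishes at infinity.

Modulo $2$ we have $H_4\equiv(x^2+x+1)^2$, so every factor of $H_4$ over $\Q$ has even degree. The coefficients of $H_8$ have $7$-adic valuations $0,1,2,1,2,2,2,2,2$. Its Newton polygon is a single segment, and all its roots have valuation $1/4$. So every factor of $H_8$ has degree divisible by $4$.

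If either polynomial had a repeated root, it would therefore be a constant multiple of a square. Gauss's lemma rules this out, since both are primitive with leading coefficient $13$.

\end{document}
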